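\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\ot}{\otimes}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The least degree of an equation for a secant variety]
{The least degree of an equation for secant varieties of cubic Veronese and triple Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least degree of an equation satisfied by all cubic forms in $n$ variables of border rank at most $r$ is shown to be $r^{3/2}$, up to a factor $O(\sqrt{\log r})$, whenever $Cn\log^2n\le r\le n^2/C$. The same holds for $n\times n\times n$ tensors. For $r<n$ the least degree is $r+1$, so it jumps by a power of $n$ within a polylogarithmic factor of the rank at which Young flattenings stop giving equations. As a consequence, in any number of variables, every equation of degree $o(r^{3/2}/\sqrt{\log r})$ lies in the ideal of catalecticant minors of size about $r/\log^2r$. The proof rests on a recursion for the norms of the derivatives of a polynomial in rank one directions.
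\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of problem and main results}
Let $V=\BC^n$, and let $X$ be either the Veronese variety $v_3(\BP V)\subset\BP S^3V$ or the Segre variety $Seg(\BP V\times\BP V\times\BP V)\subset\BP(V^{\ot3})$. The secant variety $\sigma_r(X)$ consists of the cubics, respectively tensors, of border rank at most $r$. It fills the ambient space only when $r$ is of order $n^2$. A lower bound for border rank is certified by an equation of $\sigma_r(X)$, and a first question about such certificates is how large their degree must be. Write $\indeg\sigma_r(X)$ for the least degree of a nonzero form vanishing on $\sigma_r(X)$.

One always has $\indeg\sigma_r(X)\ge r+1$, see \cite{LM}. For $r<n$, minors of flattenings attain this bound. The Young flattenings and vector bundle equations of Landsberg and Ottaviani \cite{LO}, which extend constructions of Aronhold and Strassen \cite{Str}, reach further, but only by a constant factor. They vanish on cactus varieties \cite{Gal}, and these fill the ambient space once $r$ is a fixed multiple of $n$, see \cite{BR,EGOW,Buc}. Dole\v z\'alek and Micha\l ek \cite{DM} recently found determinantal equations that do not vanish on the corresponding cactus varieties.

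For larger $r$, a count of dimensions in the style of Heintz and Schnorr \cite{HS} yields equations of polynomial degree, as observed by Kumar and Volk \cite{KV}. Applied in $O(\sqrt r)$ variables, it gives degree $O(r^{3/2})$. The count uses nothing about $X$ except its parametrization, and it is far from the truth for $r<n$. One might therefore hope that geometry or representation theory would supply equations of much smaller degree for larger $r$ as well.

This paper shows that there are no such equations. It
\begin{itemize}
\item determines the exponent of $\indeg\sigma_r(X)$ from just above the range of flattenings up to a constant fraction of the generic rank (Theorem \ref{main});
\item shows that, in any number of variables, equations of smaller degree are consequences of catalecticant minors (Corollary \ref{catcor});
\item bounds the degree of a polynomial in terms of its degrees along lines whose directions have bounded rank (Theorem \ref{order}).
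\end{itemize}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $n\ge2$ and $Cn\log^2n\le r\le n^2/C$, then
$$
\frac{r^{3/2}}{C\sqrt{\log r}}\ \le\ \indeg\sigma_r(X)\ \le\ Cr^{3/2}.
$$
\end{theorem}

The new part is the lower bound. We know of no published superlinear lower bound in this range. It follows from an inequality that holds for all $n$ and $r$.

\begin{theorem}\label{ineq}
There is an absolute constant $C$ such that, if $r\ge1$ and a nonzero form of degree $m$ vanishes on $\sigma_r(X)$, then
$$
r\le C\bigl(n\log^2m+m^{2/3}\log^{1/3}m\bigr).
$$
\end{theorem}

For $\phi\in S^3V$, let $\phi_{1,2}\colon V^*\to S^2V$ be its catalecticant.

\begin{corollary}\label{catcor}
There is an absolute constant $c_0>0$ with the following property. Let $n$ be arbitrary, let $r\ge2$, and put $\ell=\lfloor c_0r/\log^2r\rfloor$. Every form of degree at most $c_0r^{3/2}/\sqrt{\log r}$ that vanishes on $\sigma_r(v_3(\BP V))$ lies in the ideal generated by the size $\ell+1$ minors of $\phi_{1,2}$.
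\end{corollary}

In particular, such a form vanishes on all cubics of cactus rank at most $\ell$. Thus, up to a factor $O(\log^2r)$ in the rank, the cactus barrier applies to every equation of these degrees, however it is constructed.

The following table places the result among known values for $X=v_3(\BP^{n-1})$.
$$
\begin{array}{|l|c|c|c|}
\hline
\textbf{range}&\indeg\sigma_r(X)&\textbf{equations}&\textbf{reference}\\
\hline
r<n&r+1&\text{minors of }\phi_{1,2}&\text{classical}\\
\hline
r=3,\ n=3&4&\text{Aronhold invariant}&\text{classical}\\
\hline
r=7,\ n=5&15&\text{from a Young flattening}&\text{\cite{Ott,LO}}\\
\hline
Cn\log^2n\le r\le n^2/C&r^{3/2+o(1)}&\text{dimension count}&\text{Thm.~\ref{main}}\\
\hline
\end{array}
$$

\subsection{Degrees along lines}\label{linesect}
For a polynomial $P$ on $V^{\ot3}$, let $\ord_pP$ be the largest degree in $t$ of $P(T+tS)$, where $T$ is arbitrary and $S$ has rank at most $p$. If $P$ is a form of degree $m$, then $m-\ord_pP$ is its multiplicity along the $p$-th secant variety of the Segre variety. Theorem \ref{ineq} is obtained by iterating the next result.

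\begin{theorem}\label{order}
There is an absolute constant $C$ such that every nonzero form $P$ of degree $m$ on $V^{\ot3}$ with $\ord_6P\le k$, where $k\ge1$, satisfies
$$
m\le C\,(kn+k^3)\log 2k.
$$
\end{theorem}

\begin{example}
The $k$-th power of the determinant of one slice of $T$ has degree $kn$ and $\ord_6\le 6k$, so the term $kn$ is needed. The exponent in $k^3$ cannot be lowered either, since the argument of \S\ref{finalsect} would then contradict the upper bound in Theorem \ref{main}.
\end{example}

Here is the idea of the proof. Let $Q_j$ be the $j$-th derivative of $P$ in the direction $a\ot b\ot c$, viewed as a polynomial in $a,b,c,T$. We must show that the ratios $q_j=\|Q_j\|^2/(j\|Q_{j-1}\|^2)$ stay positive for a long time. Expanding $\|Q_{j+1}\|^2$ produces terms that involve none, one, two or all three of the vectors $a,b,c$. Those that involve exactly two are hard to estimate, but a second identity eliminates them. What remains is an inequality of the shape
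$$
(j-2)\,q_{j+1}\ \ge\ j\,q_j-2m-(\text{terms involving one vector})-O(j^3).
$$

This recursion magnifies errors quadratically in $j$, which causes two difficulties. First, the starting value $q_3$ involves an invariant of $P$ for which we have no adequate bound. We make it vanish by tensoring with the generator of $\wedge^3\BC^3$; this is why directions of rank six appear. Second, the terms involving one vector must be known very precisely. For a highest weight vector they are, up to a small error, the logarithmic derivative of $\|Q_j\|^2$ along a one-parameter rescaling of $a,b,c$. Running the recursion backwards bounds the rescaled norms from above, and convexity then controls their derivative.

\subsection{Overview}
Section \ref{backsect} fixes notation, records two spectral estimates, and gives the dimension count. The recursion is derived in \S\ref{recsect}, where a cruder estimate is also used to remove long rows from Young diagrams. Its starting values are treated in \S\ref{startsect}. Theorem \ref{order} is proved in \S\ref{ordersect}, and the statements on secant varieties are deduced in \S\ref{finalsect}.

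\section{Background}\label{backsect}

\subsection{Notation}\label{notsect}
The ground field is $\BC$, logarithms are natural, and all constants implied by $O(\cdot)$ are absolute. The coordinates on $V^{\ot3}$ are $T_{xyz}$, $1\le x,y,z\le n$, and $\partial_{xyz}=\partial/\partial T_{xyz}$. We also use auxiliary variables $a_x,b_y,c_z$.

The ring $\BC[a,b,c,T]$ carries the Fischer inner product. Monomials are orthogonal, $\|\prod u_i^{e_i}\|^2=\prod e_i!$, and multiplication by a variable is adjoint to differentiation in it. If $Q$ has degree $j$ in $a$, then
\begin{equation}\label{euler}
\sum_x\|\partial_{a_x}Q\|^2=j\|Q\|^2,
\end{equation}
and likewise for $b$ and $c$.

The group $G=GL_n\times GL_n\times GL_n$ acts on $\BC[T]$. The Lie algebra of the first factor acts by
$$
E_{x'x}=\sum_{y,z}T_{x'yz}\partial_{xyz}.
$$
A highest weight vector of weight $\lambda$ for this factor satisfies $E_{xx}P=\lambda_xP$, and $E_{x'x}P=0$ for $x'<x$. The irreducible module with highest weight $\lambda$ is denoted $S_\lambda$.

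The \emph{width} $w_1(P)$ is the largest degree of $P$ along a subspace of the form $v\ot V\ot V$. The widths $w_2(P)$ and $w_3(P)$ are defined in the same way. The largest eigenvalue of $E_{11}$ on $S_\lambda$ is $\lambda_1$. Hence $w_1(P)\le\rho$ if and only if $P$ lies in the sum of the isotypic components with $\lambda_1\le\rho$.

A linear subspace of $\BC[T]$ will be called \emph{stable} if it is preserved by $G$ and by all $\partial_{xyz}$. Each of the conditions $\ord_p\le k$ and $w_i\le\rho$ defines a stable subspace.

\subsection{Contents}
The box in row $i$ and column $j$ of a Young diagram has content $j-i$, and $\cont\lambda$ denotes the sum of the contents of $\lambda$. We use the following standard facts, see \cite{FH,OV}.

On the irreducible $\fS_m$-module indexed by $\lambda$, the sum of all transpositions acts by $\cont\lambda$. The eigenvalues of the Jucys--Murphy element $\sum_{i\ge2}(1\,i)$ on this module are contents of boxes of $\lambda$. By Schur--Weyl duality, the operator $\sum_{x,x'}E_{x'x}\ot E_{xx'}$ acts on a summand $S_\pi\subset S_\lambda\ot S^j\BC^n$ by the scalar
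\begin{equation}\label{pieri}
\cont\pi-\cont\lambda-\binom j2 .
\end{equation}
By Pieri's rule, $\pi/\lambda$ consists of $j$ boxes in distinct columns.

For a real function $\omega(y,z)$, put $E^\omega_{x'x}=\sum_{y,z}\omega(y,z)T_{x'yz}\partial_{xyz}$. For $n$-tuples $f,g$ of elements of $\BC[a,b,c,T]$, put
$$
B_\omega(f,g)=\sum_{x,x'}\la E^\omega_{x'x}f_{x'},g_x\ra,\qquad \|f\|^2=\sum_x\|f_x\|^2 .
$$

\begin{lemma}\label{spectral}\

(i) On polynomials of degree $j$ in $a$, the self-adjoint operator $\sum_{x,x'}E_{x'x}\,a_x\partial_{a_{x'}}$ is bounded below by $-j(n-1)$.

(ii) Let $\rho\ge n$, and suppose that every $f_x$, as a polynomial in $T$, has $w_1\le\rho$. Then $|B_\omega(f,g)|\le2\rho\max|\omega|\,\|f\|\,\|g\|$.
\end{lemma}

\begin{proof}
(i) The $i$-th box of $\pi/\lambda$ from the left has content at least $i-n$. So \eqref{pieri} is at least $\binom{j+1}2-jn-\binom j2=-j(n-1)$.

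(ii) The positive and negative parts of $\omega$ are integrals of indicator functions over $[0,\max|\omega|]$. It therefore suffices to prove the bound $\rho\|f\|\|g\|$ when $\omega$ is the indicator function of a set $Y$. The $E^\omega_{x'x}$ then give the action of $GL_n$ on the variables $T_{xyz}$ with $(y,z)\in Y$ alone.

The projection onto the $\lambda$-isotypic component for this action commutes with the action on all the variables. By the Littlewood--Richardson rule, its image involves only diagrams containing $\lambda$ for the latter action. So it kills every $f_x$ when $\lambda_1>\rho$. On the remaining components, \eqref{pieri} with $j=1$ shows that $B_\omega$ is the form of a self-adjoint operator with eigenvalues in $[1-n,\rho]$.
\end{proof}

\subsection{Comparison of the two varieties, and the dimension count}

\begin{lemma}\label{compare}
If a nonzero form of degree $m$ vanishes on $\sigma_r(v_3(\BP V))$, then a nonzero form of degree $m$ on $V^{\ot3}$ vanishes on all tensors of rank at most $\lfloor r/4\rfloor$.
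\end{lemma}

\begin{proof}
Pull back along the surjection $V^{\ot3}\to S^3V$. A product of three linear forms is a sum of four cubes.
\end{proof}

We include the counting argument of \cite{HS,KV} for completeness.

\begin{proposition}\label{count}
If $1\le r\le n^2/2400$, then $\indeg\sigma_r(X)=O(r^{3/2})$.
\end{proposition}

\begin{proof}
By Lemma \ref{compare}, it suffices to treat $v_3(\BP V)$ when $600r\le n^2$. Equations pull back along linear projections of $V$, so we may take $n=\lceil\sqrt{600r}\,\rceil$. Then $N=\dim S^3V$ satisfies $N\ge100rn$ and $N=O(r^{3/2})$.

The forms of degree $N$ on $S^3V$ span a space of dimension $\binom{2N-1}N\ge2^{N-1}$. Substituting a sum of $r$ cubes sends them to forms of degree $3N$ in $rn$ variables. These span a space of dimension at most
$$
\binom{3N+rn}{rn}\le(301e)^{N/100}<2^{N/10}.
$$
So the substitution has a kernel.
\end{proof}

\section{Derivatives in rank one directions}\label{recsect}

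\subsection{The recursion}\label{opsect}
Fix positive weights $\alpha_x,\beta_y,\gamma_z$, and define commuting operators
$$
R_z=\gamma_z\sum_{x,y}\alpha_x\beta_y\,a_xb_y\,\partial_{xyz},\qquad \Omega=\sum_zc_zR_z .
$$
Let $P\in\BC[T]$ be a nonzero form of degree $m$, put $k=\ord_1P$, and set $Q_j=\Omega^jP$. Then $Q_j$ has degree $j$ in each of $a,b,c$ and degree $m-j$ in $T$. It is nonzero exactly when $j\le k$. For $0\le j\le k$ and an operator $M$, write
$$
q_{j+1}=\frac{\|Q_{j+1}\|^2}{(j+1)\|Q_j\|^2},\qquad \la M\ra_j=\frac{\la MQ_j,Q_j\ra}{\|Q_j\|^2}.
$$
In particular $q_{k+1}=0$.

Since $\partial_{a_{x'}}a_x=\delta_{xx'}+a_x\partial_{a_{x'}}$, we have
\begin{multline*}
\Omega^*\Omega=\sum\alpha_x\alpha_{x'}\beta_y\beta_{y'}\gamma_z\gamma_{z'}\;T_{x'y'z'}\partial_{xyz}\\
\times(\delta_{xx'}+a_x\partial_{a_{x'}})(\delta_{yy'}+b_y\partial_{b_{y'}})(\delta_{zz'}+c_z\partial_{c_{z'}}).
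\end{multline*}
For $I\subseteq\{1,2,3\}$, let $K_I$ be the part of this sum obtained by taking the second term in the brackets indexed by $I$ and the Kronecker symbol in the others. Then
\begin{equation}\label{expand}
\Omega^*\Omega=\sum_IK_I,\qquad \sum_zR_z^*R_z=K_\emptyset+K_1+K_2+K_{12}.
\end{equation}

\begin{proposition}\label{recursion}
Let $\theta=\max(\alpha_x\beta_y\gamma_z)^2$. Then $q_1=\la K_\emptyset\ra_0$, and for $1\le j\le k$,
\begin{align}
q_{j+1}&=\la K_\emptyset+K_1+K_2+K_{12}\ra_j,\label{twosided}\\
(j-2)\,q_{j+1}&\ge j\,q_j-\la2K_\emptyset+K_1+K_2+K_3\ra_j-\theta j^3.\label{rec}
\end{align}
\end{proposition}

\begin{proof}
The formula for $q_1$ holds because $P$ does not involve $a,b,c$. We have $\partial_{c_z}Q_{j+1}=(j+1)R_zQ_j$. By \eqref{euler}, it follows that $\sum_z\|R_zQ_j\|^2=\|Q_{j+1}\|^2/(j+1)$, which gives \eqref{twosided}.

Adding \eqref{twosided} to its analogues for the pairs $13$ and $23$ gives
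$$
3q_{j+1}=\la3K_\emptyset+2(K_1+K_2+K_3)+K_{12}+K_{13}+K_{23}\ra_j .
$$
Subtract this from $(j+1)q_{j+1}=\sum_I\la K_I\ra_j$. The terms with $|I|=2$ cancel, leaving
$$
(j-2)\,q_{j+1}=\la K_{123}\ra_j-\la2K_\emptyset+K_1+K_2+K_3\ra_j .
$$
Commuting $\partial_{xyz}$ past $T_{x'y'z'}$ shows that
$$
\Omega\Omega^*=K_{123}+\sum_{x,y,z}(\alpha_x\beta_y\gamma_z)^2\,a_x\partial_{a_x}\,b_y\partial_{b_y}\,c_z\partial_{c_z}.
$$
Thus $\la K_{123}\ra_j\ge\la\Omega\Omega^*\ra_j-\theta j^3$. Finally,
$$
\|Q_j\|^2=\la Q_{j-1},\Omega^*Q_j\ra\le\|Q_{j-1}\|\,\|\Omega^*Q_j\|,
$$
so $\la\Omega\Omega^*\ra_j\ge jq_j$.
\end{proof}

\subsection{Removing long rows}
In this subsection all weights are $1$.

\begin{lemma}\label{crude}
If $P$ is a nonzero form of degree $m$ in the variables $T_{xyz}$ with $z\le\ell$, and $\ord_1P\le k$, then $m\le2kn+\ell k^2$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$ and $k=\ord_1P$. Then $\la K_\emptyset\ra_k=m-k$. By Lemma \ref{spectral}(i), both $\la K_1\ra_k$ and $\la K_2\ra_k$ are at least $-k(n-1)$. Commuting $\partial_{xyz}$ past $T_{x'y'z}$ gives
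$$
0\le\Bigl\la\sum_{z\le\ell}R_zR_z^*\Bigr\ra_k=\la K_{12}\ra_k+\ell k^2 .
$$
Now \eqref{twosided} yields $0=q_{k+1}\ge m-k-2k(n-1)-\ell k^2$.
\end{proof}

\begin{proposition}\label{rows}
Let $k\ge1$, and let $U$ be a stable subspace whose elements have $\ord_1\le k$. If $U$ contains a nonzero form of degree $m$, then it contains a nonzero form of degree at least $m-12kn$ whose three widths are at most $2k^2$.
\end{proposition}

\begin{proof}
Choose $P\in U$ of degree $m$ that is a highest weight vector, of weight $\nu$, for the third factor of $G$. Let $\ell$ be the number of parts of $\nu$ that exceed $2k^2$, and put $m'=\nu_1+\dots+\nu_\ell$. Split the variables into $T'$, those with $z\le\ell$, and $T''$, the rest. Then $P$ has bidegree $(m',m-m')$. Its coefficients with respect to either group of variables are multiples of partial derivatives, so they lie in $U$.

Apply Lemma \ref{crude} to a nonzero coefficient of a monomial in $T''$. This gives $m'\le2kn+\ell k^2\le2kn+m'/2$, so $m'\le4kn$.

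Let $P'$ be a nonzero coefficient of a monomial in $T'$. It has degree $m-m'$ and is killed by the raising operators among the indices $z>\ell$. After a cyclic shift of the indices, it is a highest weight vector of weight $(\nu_{\ell+1},\dots,\nu_n)$. Hence $w_3(P')\le2k^2$.

Replace $U$ by its intersection with the stable subspace $\{w_3\le2k^2\}$, and repeat the argument for the other two factors.
\end{proof}

\section{The first three derivatives}\label{startsect}

\subsection{Starting values}
All weights are again $1$. Write a nonzero form of degree $m\ge3$ as $P(T)=\psi(T^{\ot m})$, with $\psi$ symmetric. The group $\fS_m\times\fS_m\times\fS_m$ acts unitarily on the tensor space containing $\psi$, by permuting the $m$ copies of each of the three factors separately. The diagonal subgroup fixes $\psi$. Put
$$
[\sigma_1,\sigma_2,\sigma_3]=\frac{\la(\sigma_1,\sigma_2,\sigma_3)\psi,\psi\ra}{\|\psi\|^2},\qquad Z(P)=[(123),(132),1].
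$$
The bracket is unchanged if all three permutations are multiplied, on the same side, by a common permutation. Conjugating by $(12)$ shows that $Z(P)$ is real.

\begin{proposition}\label{start}
Let $P$ be a highest weight vector for $G$ of degree $m$ and weight $(\lambda,\mu,\nu)$. Suppose that $n,\lambda_1,\mu_1,\nu_1\le\rho$, that $Z(P)\ge0$, and that $m/\rho$ exceeds a suitable absolute constant. Put
$$
\chi=\frac2m(\cont\lambda+\cont\mu+\cont\nu).
$$
Then $\ord_1P\ge3$, and
$$
q_1=m,\qquad q_2=m+\chi-1,\qquad q_3\ge m+2\chi-O(1+\rho^2/m).
$$
\end{proposition}

\begin{proof}
Let $\Pi$ be the averaging operator over $\fS_j\times\fS_j\times\fS_j$. The polarization of $Q_j$ is $\frac{m!}{(m-j)!}\Pi\psi$. Therefore
$$
\|Q_j\|^2=\Bigl(\frac{m!}{(m-j)!}\Bigr)^2j!^3\,(m-j)!\,\la\Pi\psi,\psi\ra .
$$
Since $\|P\|^2=m!\,\|\psi\|^2$, this says that
$$
\frac{\|Q_j\|^2}{\|P\|^2}=\frac{m!\,j!}{(m-j)!}\,\zeta_j,\qquad\text{where}\quad \zeta_j=\sum_{\sigma,\pi\in\fS_j}[\sigma,\pi,1].
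$$
So $q_j=(m-j+1)\zeta_j/\zeta_{j-1}$, and $\zeta_0=\zeta_1=1$.

Averaging over all transpositions gives $[(12),1,1]=\cont\lambda/\binom m2$, and similarly for the other factors. Hence $\zeta_2=1+\tau$, where $\tau=\chi/(m-1)=O(\rho/m)$.

Sort the $36$ terms of $\zeta_3$ by the cycle types of $\sigma$, $\pi$ and $\sigma\pi^{-1}$. After multiplication by a common permutation, they are:
\begin{itemize}
\item the identity;
\item nine terms with a transposition in one factor, whose sum is $3\tau$;
\item six terms with a $3$-cycle in one factor;
\item eighteen terms with distinct transpositions in two factors;
\item two terms equal to $Z(P)$.
\end{itemize}
Let $J_p$ be the element $\sum_{i\ge2}(1\,i)$ acting in the $p$-th factor, so that $\|J_p\psi\|\le\rho\|\psi\|$. Expand $\la J_p\psi,J_{p'}\psi\ra/\|\psi\|^2$. There are $m-1$ terms of modulus at most one, and $(m-1)(m-2)$ equal terms. The latter are of the third kind if $p=p'$, and of the fourth kind otherwise. So every term of these two kinds is $O((\rho^2+m)/m^2)$.

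As $Z(P)\ge0$, we obtain $\zeta_3\ge1+3\tau-O((\rho^2+m)/m^2)$. This is positive, so $Q_3\neq0$, and
$$
q_3=(m-2)\frac{\zeta_3}{\zeta_2}\ge(m-2)(1+2\tau)-O(1+\rho^2/m).
$$
The assertions follow.
\end{proof}

\subsection{Tensoring with the alternating tensor}
The hypothesis $Z(P)\ge0$ can always be arranged. The reason is that the contraction of six copies of the alternating tensor along the graph $K_{3,3}$ is zero, a fact familiar from Penrose's graphical calculus \cite{Pen}.

\begin{proposition}\label{twist}
Let $P$ be a nonzero form of degree $m\ge3$ on $V^{\ot3}$, with $\ord_6P\le k$ and all widths at most $w$. Then there is a highest weight vector $P'$ of degree $m$ on $(\BC^{3n})^{\ot3}$ with $\ord_1P'\le k$, all widths at most $3w$, and $Z(P')\ge0$.
\end{proposition}

\begin{proof}
Let $e=(e_{xyz})$ be the alternating trilinear form on $\BC^3$ with $e_{123}=1$. Contraction with $e$ is a surjection $(V\ot\BC^3)^{\ot3}\to V^{\ot3}$. Let $\tilde P$ be the pullback of $P$.

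Since $e$ has six terms, the contraction sends tensors of rank one to tensors of rank at most six. So $\ord_1\tilde P\le k$. It sends the tensors with a given first factor into $V'\ot V\ot V$ for some subspace $V'$ of dimension at most three, and likewise for the other factors. So the widths of $\tilde P$ are at most $3w$. Both properties pass to the $GL_{3n}^{3}$-module $M$ generated by $\tilde P$.

The polarization of $\tilde P$ is $\psi\ot e^{\ot m}$. Hence $Z(\tilde P)$ is a multiple of
$$
\sum\prod_{i\in\mathbb Z/3}e_{x_iy_iz_i}\,e_{x_{i+1}y_{i-1}z_i}
=\sum\prod_{i\in\mathbb Z/3}\bigl(\delta_{x_ix_{i+1}}\delta_{y_{i-1}y_i}-\delta_{x_iy_{i-1}}\delta_{x_{i+1}y_i}\bigr),
$$
where each sum runs over all the indices that appear in it. The right side is the trace of $(\mathrm{Id}-vv^{t})^3$ on $\BC^3\ot\BC^3$, where $v$ has coordinates $\delta_{xy}$. The matrix $\mathrm{Id}-vv^t$ has the eigenvalue $1$ eight times and the eigenvalue $-2$ once. So the trace is $8-8=0$, and $Z(\tilde P)=0$.

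The numerator of $Z$ is a Hermitian form on $M$ invariant under $U(3n)^3$. It is therefore represented by a self-adjoint endomorphism of the module $M$. Since the form vanishes at $\tilde P\ne0$, this endomorphism has a nonnegative eigenvalue. Take for $P'$ a highest weight vector in the corresponding eigenspace.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{ordersect}

\subsection{Reduction to a highest weight vector}
The main step is the following lemma, which is proved in \S\ref{keysect}.

\begin{lemma}\label{key}
Let $P$ be a highest weight vector for $G$ of degree $m\ge3$ with $Z(P)\ge0$. Suppose that $n$ and the three widths of $P$ are at most $\rho$, and put $k=\ord_1P$. Then $m=O(k\rho\log2k+k^3)$.
\end{lemma}

We first deduce Theorem \ref{order}. We may assume that $m\ge12kn+3$. Apply Proposition \ref{rows} to the stable subspace $\{\ord_6\le k\}$, and then apply Proposition \ref{twist}. The result is a highest weight vector on $(\BC^{3n})^{\ot3}$ of degree at least $m-12kn$, with $\ord_1\le k$, widths at most $6k^2$, and $Z\ge0$. Lemma \ref{key} with $\rho=\max(3n,6k^2)$ gives
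$$
m-12kn=O\bigl((kn+k^3)\log2k\bigr).\eqno\qed
$$

\subsection{Proof of Lemma \ref{key}}\label{keysect}
Let $(\lambda,\mu,\nu)$ be the weight of $P$, and put
$$
\varepsilon=\frac{k\rho\log2k+k^3}{m}.
$$
We assume that $\varepsilon$ is below a sufficiently small absolute constant, and derive a contradiction. Proposition \ref{start} applies, so $k\ge3$. We will use repeatedly that
\begin{equation}\label{small}
\rho\le\rho\log2k\le\varepsilon m/k,\qquad k\le\varepsilon m/k^2 .
\end{equation}

\smallskip
\noindent\emph{Step 1: a family of weights.} Define
$$
\kappa_1(x)=\frac{\lambda_x-2x+1}\rho,\qquad
\kappa_2(y)=\frac{\mu_y-2y+1}\rho,\qquad
\kappa_3(z)=\frac{\nu_z-2z+1}\rho .
$$
These numbers lie in $[-2,2]$. Put $\kappa=\chi/\rho$, with $\chi$ as in Proposition \ref{start}. Since $2\cont\lambda=\sum_x\lambda_x(\lambda_x-2x+1)$, we have
\begin{equation}\label{total}
\sum_x\lambda_x\kappa_1(x)+\sum_y\mu_y\kappa_2(y)+\sum_z\nu_z\kappa_3(z)=m\kappa,\qquad|\kappa|\le6 .
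\end{equation}

For real $s$ with $|s|\le1/24$, apply \S\ref{opsect} with the weights
$$
\alpha_x=e^{s\kappa_1(x)/2},\qquad\beta_y=e^{s\kappa_2(y)/2},\qquad\gamma_z=e^{s\kappa_3(z)/2}.
$$
We write $Q_j(s)$ and $q_j(s)$ when the dependence on $s$ matters. Let
$$
H=\sum_x\kappa_1(x)\,a_x\partial_{a_x}+\sum_y\kappa_2(y)\,b_y\partial_{b_y}+\sum_z\kappa_3(z)\,c_z\partial_{c_z}.
$$
This operator is diagonal on monomials, its eigenvalues on those of $Q_j$ lie in $[-6j,6j]$, and $Q_j(s)=e^{sH/2}Q_j(0)$. So $\|Q_j(s)\|^2$ is a positive combination of exponentials in $s$. For $1\le j\le k$, the function
\begin{equation}\label{Fdef}
F_j(s)=\frac1j\log\frac{\|Q_j(s)\|^2}{\|Q_j(0)\|^2}-s\kappa=\frac1j\sum_{i=1}^j\log\frac{q_i(s)}{q_i(0)}-s\kappa
\end{equation}
is therefore convex, and
\begin{equation}\label{Fprime}
F_j(0)=0,\qquad\la H\ra_j=j\bigl(\kappa+F_j'(s)\bigr),\qquad|F_j'(s)|\le12 .
\end{equation}

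Let $\Lambda$ be the least number $\ge1$ such that
\begin{equation}\label{Lambda}
|F_j'(s)|\le\Lambda\,(|s|+j/k)\qquad\text{for all }1\le j\le k\text{ and }|s|\le1/24 .
\end{equation}
It is finite by \eqref{Fprime}. We will show that $\Lambda\varepsilon$ is bounded below, and that $\Lambda$ is bounded above, by positive absolute constants.

\smallskip
\noindent\emph{Step 2: the terms of the recursion.} We claim that, for $0\le j\le k$,
\begin{align}
\la K_\emptyset\ra_j&=m(1+s\kappa)+O(s^2m+j),\label{Kzero}\\
\la K_1+K_2+K_3\ra_j&=\rho\la H\ra_j+O(|s|j\rho+j^2).\label{Kone}
\end{align}

The operator $K_\emptyset$ is diagonal on monomials. On a monomial of $Q_j$, its eigenvalue is the sum of $e^{s(\kappa_1(x)+\kappa_2(y)+\kappa_3(z))}$ over the $m-j$ factors $T_{xyz}$. These factors form a monomial of $P$ with $j$ factors removed. By \eqref{total}, the corresponding values of $\kappa_1+\kappa_2+\kappa_3$ add up to $m\kappa+O(j)$. Expanding the exponentials gives \eqref{Kzero}.

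For \eqref{Kone}, put $f_x=\partial_{a_x}Q_j(s)$, so that $\|f\|^2=j\|Q_j\|^2$. Then
$$
\la K_1Q_j,Q_j\ra=B_\omega(\alpha f,\alpha f),\qquad\text{where }\ \omega(y,z)=\beta_y^2\gamma_z^2,\quad(\alpha f)_x=\alpha_xf_x .
$$
Both $\omega$ and the $\alpha_x$ are $1+O(|s|)$. Each $f_x$ has $w_1\le\rho$, being a combination of derivatives of $P$. So Lemma \ref{spectral}(ii) gives
\begin{equation}\label{unweight}
\la K_1\ra_j=\frac{B_1(f,f)}{\|Q_j\|^2}+O(|s|j\rho).
\end{equation}

We compute $B_1(f,f)$ exactly. When $s=0$, the operator $\Omega$ commutes with $E_{x'x}+a_{x'}\partial_{a_x}$. Write $N_x=a_x\partial_{a_x}$. As $P$ is a highest weight vector, rescaling $a,b,c$ gives
$$
E_{xx}Q_j(s)=(\lambda_x-N_x)Q_j(s),\qquad
E_{x'x}Q_j(s)=-\frac{\alpha_{x'}}{\alpha_x}\,a_{x'}\partial_{a_x}Q_j(s)\quad(x'<x).
$$
The terms of $B_1(f,f)$ with $x'>x$ are the complex conjugates of those with $x'<x$. Hence
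\begin{align*}
\frac{B_1(f,f)}{\|Q_j\|^2}
&=\sum_x\la N_x(\lambda_x-N_x)\ra_j-2\sum_{x'<x}\frac{\alpha_{x'}}{\alpha_x}\la N_x(N_{x'}+1)\ra_j\\
&=\sum_x(\lambda_x-2x+1)\la N_x\ra_j+O(|s|jn+j^2).
\end{align*}
Insert this in \eqref{unweight}, recall that $n\le\rho$, and add the same estimates for $K_2$ and $K_3$. This proves \eqref{Kone}.

\smallskip
\noindent\emph{Step 3: a nearly monotone quantity.} For $1\le j\le k+1$, put
$$
g_j(s)=m(1+s\kappa)+(j-1)\chi,\qquad d_j(s)=q_j(s)-g_j(s).
$$
Since $|s\kappa|\le1/4$ and $k|\chi|\le6\varepsilon m$, we have $g_j(s)\ge m/2$. Moreover,
$$
(j-2)g_{j+1}=jg_j-2m(1+s\kappa)-j\chi .
$$
Subtract this identity from \eqref{rec}, and use \eqref{Fprime}--\eqref{Kone}. For $1\le j\le k$ we get
\begin{equation}\label{drec}
(j-2)\,d_{j+1}(s)\ge j\,d_j(s)-O\bigl(s^2m+\Lambda j\rho\,(|s|+j/k)+j^3\bigr).
\end{equation}

For $j\ge3$, put $\eta_j=d_j/((j-1)(j-2))$. Dividing \eqref{drec} by $j(j-1)(j-2)$ gives
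$$
\eta_{j+1}(s)\ge\eta_j(s)-O\Bigl(\frac{s^2m}{j^3}+\frac{\Lambda\rho|s|}{j^2}+\frac{\Lambda\rho}{jk}+1\Bigr).
$$
Summing, and using \eqref{small}, we find that for $3\le j\le j'\le k+1$,
\begin{equation}\label{mono}
\eta_{j'}(s)\ge\eta_j(s)-O\Bigl(\frac{s^2m}{j^2}+\Lambda\varepsilon m\Bigl(\frac{|s|}{jk}+\frac1{k^2}\Bigr)\Bigr).
\end{equation}

\smallskip
\noindent\emph{Step 4: running the recursion in both directions.} First take $s=0$. By Proposition \ref{start} and \eqref{small}, each of $d_1(0),d_2(0),d_3(0)$ is at least $-O(\varepsilon m/k^2)$. Applying \eqref{mono} with $j=3$, we obtain an absolute constant $C_1$ such that
\begin{equation}\label{forward}
q_j(0)\ge g_j(0)-C_1\Lambda\varepsilon m\,(j/k)^2\qquad(1\le j\le k+1).
\end{equation}
Since $q_{k+1}(0)=0$ and $g_{k+1}(0)\ge m/2$, it follows that
\begin{equation}\label{big}
\Lambda\varepsilon\ge\frac1{8C_1}.
\end{equation}

Now let $s$ be arbitrary. We still have $q_{k+1}(s)=0$, so $\eta_{k+1}(s)<0$. Applying \eqref{mono} with $j'=k+1$ gives, for $3\le j\le k$,
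\begin{equation}\label{backward}
q_j(s)\le g_j(s)+O\bigl((1+\Lambda\varepsilon)\,m\,(|s|+j/k)^2\bigr).
\end{equation}
This holds for $j=1$ and $j=2$ as well. Indeed, $d_1(s)=O(s^2m)$ by \eqref{Kzero}. For $j=1$ the left side of \eqref{drec} is $-d_2(s)$, so \eqref{drec} and \eqref{small} give the required upper bound on $d_2(s)$.

\smallskip
\noindent\emph{Step 5: bounding $\Lambda$.} Put $L=1+\Lambda\varepsilon$. Fix $1\le j\le k$ and $|s|\le1/24$, and put $h=|s|+j/k$. We claim that
\begin{equation}\label{boot}
|F_j'(s)|=O(Lh).
\end{equation}
Choose an absolute constant $0<c_1\le1/48$ with $C_1c_1^2\le1/4$. If $Lh\ge c_1$, the claim follows from $|F_j'|\le12$. So suppose that $Lh<c_1$.

Let $1\le i\le j$ and $|t|\le2h$; note that $|t|\le1/24$. By \eqref{forward},
$$
q_i(0)\ge g_i(0)\,(1-2C_1Lh^2),
$$
and the last factor is at least $1/2$. By \eqref{backward},
$$
q_i(t)\le g_i(0)+t\kappa m+O(Lh^2m)=g_i(0)\bigl(1+t\kappa+O(Lh^2)\bigr).
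$$
Here we used that $|g_i(0)-m|\le6j\rho=O(hm)$. Taking logarithms and using \eqref{Fdef}, we find an absolute constant $C_2$ such that
$$
F_j(t)\le C_2Lh^2\qquad\text{for }|t|\le2h .
$$
As $F_j$ is convex and vanishes at $0$, also $F_j(t)\ge-F_j(-t)\ge-C_2Lh^2$ on this interval. Since $|s|\le h$, convexity gives
$$
-2C_2Lh\le\frac{F_j(s)-F_j(s-h)}h\le F_j'(s)\le\frac{F_j(s+h)-F_j(s)}h\le2C_2Lh .
$$
This proves \eqref{boot}.

By the minimality of $\Lambda$ in \eqref{Lambda}, there is an absolute constant $C_3$ with $\Lambda\le C_3(1+\Lambda\varepsilon)$. For $\varepsilon\le1/(2C_3)$ this forces $\Lambda\le2C_3$, which contradicts \eqref{big} once $\varepsilon<1/(16C_1C_3)$. \qed

\section{Equations of secant varieties}\label{finalsect}

\subsection{Proof of Theorem \ref{ineq}}
Let $P_0$ be a nonzero form of degree $m$ on $V^{\ot3}$. Suppose that $P_i$ has been defined and has degree $m_i\ge1$. Put $k_i=\ord_6P_i$. This is positive, because tensors of rank one span $V^{\ot3}$. Choose a tensor $S_i$ of rank at most six such that the derivative $P_{i+1}=\partial_{S_i}^{k_i}P_i$ is nonzero.

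After some number $p$ of steps we reach a nonzero constant. So $P_0$ does not vanish identically on the span of $S_0,\dots,S_{p-1}$, which consists of tensors of rank at most $6p$. If $P_0$ is an equation of $\sigma_r$ of the Segre variety, this gives $r<6p$. If it comes from an equation of $\sigma_r(v_3(\BP V))$ by Lemma \ref{compare}, it gives $r<24p$.

It remains to bound $p$. By Theorem \ref{order}, $m_i=O((k_in+k_i^3)\log2m)$. Hence, for each of the $k_i$ integers $j$ with $m_{i+1}<j\le m_i$,
$$
\frac1{k_i}=O\Bigl(\frac{n\log2m}j+\Bigl(\frac{\log2m}j\Bigr)^{1/3}\Bigr).
$$
Summing over $1\le j\le m$ gives
$$
p=O\bigl(n\log^22m+m^{2/3}\log^{1/3}2m\bigr).
$$
Since $X$ spans its ambient space, $m\ge2$, and the theorem follows. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{catcor}}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Proposition \ref{count}. For the lower bound, let $m=\indeg\sigma_r(X)$. We may assume that $m\le r^{3/2}\le n^3$. If the constant in the hypothesis $r\ge Cn\log^2n$ is large enough, the first term in Theorem \ref{ineq} is at most $r/2$. Therefore $r=O(m^{2/3}\log^{1/3}r)$.
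\end{proof}

\begin{proof}[Proof of Corollary \ref{catcor}]
Restrict the form to $S^3V'$, where $V'\subseteq V$ has dimension at most $\ell$. The restriction vanishes on $\sigma_r(v_3(\BP V'))$. If it were nonzero, the right side of the inequality in Theorem \ref{ineq} would be $O((c_0+c_0^{2/3})r)$. This is less than $r$ for small $c_0$, so the restriction is zero.

Thus the form vanishes on the subspace variety of cubics that can be written in $\ell$ variables. The ideal of that variety is generated by the size $\ell+1$ minors of $\phi_{1,2}$, see \cite{Por} and \cite[\S7.2]{Wey}.
\end{proof}

\begin{remark}
We have not decided whether the logarithmic factors are necessary. They come from two harmonic sums, one in the derivation of \eqref{mono} and one in the proof of Theorem \ref{ineq}. The argument is also specific to three factors. With $d\ge4$ factors, the analogue of \eqref{twosided} eliminates the operators $K_I$ with $|I|=d-1$, but those with $2\le|I|\le d-2$ remain. The dimension count gives equations of degree $O_d(r^{d/(d-1)})$ in that case, and we leave open whether this exponent is optimal beyond the range of flattenings.
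\end{remark}

\end{document}
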